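\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=20truemm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Optimal Hypercontractivity for Twisted Araki-Woods von Neumann Algebras}
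\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Ornstein-Uhlenbeck semigroup of every tracial twisted Araki-Woods algebra $\LL_T(H)$ satisfies Nelson's hypercontractive estimate and Gross's logarithmic Sobolev inequality with the classical, optimal constants. Here $T$ is an arbitrary braided crossing symmetric twist with $\|T\|\le 1$, in any dimension. In the almost periodic nontracial case we determine the best constant up to an additive error of $2$ for every twist, and exactly for the $q$-Araki-Woods algebras with $-1\le q\le 1$. We also construct twists from cube complexes. As a result, Nelson's estimate holds for the Poisson semigroup of every group acting freely on the vertices of a CAT(0) cube complex.
\end{abstract}

\section{Introduction}
A self-adjoint contraction $T$ on $\HH\otimes\HH$ which solves the Yang-Baxter equation determines a twisted Fock space $\FF_T(\HH)$, by the work of Bo\.zejko and Speicher \cite{BS94} and of J\o rgensen, Schmitt and Werner \cite{JSW95}. The field operators of a standard subspace $H\subset\HH$ generate the twisted Araki-Woods algebra $\LL_T(H)$ of Correa da Silva and Lechner \cite{CL23}. If $F$ is the tensor flip, then $T=F$, $-F$, $0$ and $qF$ give the Bose, Fermi, free and $q$-deformed algebras.

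It is a basic question how much of Gaussian analysis follows from the Yang-Baxter equation and crossing symmetry alone. For $\dim\HH<\infty$ and $\|T\|<1$, Yang \cite{Yan23} constructed a conjugate system, and deduced factoriality and, for small $\|T\|$, an isomorphism with the free Araki-Woods factor. He also pointed out what makes a general twist difficult: it need not leave $\HH_0\otimes\HH_0$ invariant for any suitable proper subspace $\HH_0$, so one cannot add the variables one at a time. Much of the recent progress, for instance \cite{AJW26,DY26,HY26}, concerns scalar or mixed $q$-twists.

In this paper we treat the two central inequalities of Gaussian analysis. Let $N$ be the number operator and $P_t=e^{-tN}$ the Ornstein-Uhlenbeck semigroup. For the classical Gaussian algebra, Nelson \cite{Nel73} proved that $P_t$ is a contraction from $L^p$ to $L^r$ exactly when $e^{-2t}\le (p-1)/(r-1)$, and Gross \cite{Gro75} showed that this is equivalent to a logarithmic Sobolev inequality. The same optimal time was found by Carlen and Lieb \cite{CaL93} for $T=-F$ and by Biane \cite{Bia97} for $T=qF$. Biane's proof approximates the algebra by spin systems, and it extends to the mixed $q_{ij}$-twists \cite{Kro05,JZ15}. For a general tracial twist with $\|T\|<1$, Kr\'olak \cite{Kro05} proved ultracontractivity and hypercontractivity. As far as we know, the optimal time has remained open. Our first result determines it for all twists, including those of norm one.

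\begin{thmA}
Let $T$ be a braided crossing symmetric twist with $\|T\|\le1$, and assume that $\Delta_H=1$, so that the vacuum state is a trace $\tau$. For $1<p\le r<\infty$,
$$\|P_t:L^p(\LL_T(H))\to L^r(\LL_T(H))\|\le1\quad\Longleftrightarrow\quad e^{-2t}\le\frac{p-1}{r-1}.$$
Moreover, every unit vector $x\in L^2(\LL_T(H))$ satisfies
$$\tau(|x|^2\log|x|^2)\le2\|N^{1/2}x\|^2 .$$
\end{thmA}

In the nontracial case we use the symmetric $L^p$ norms of the vacuum state. Let $c(T,H)\in[0,\infty]$ be the infimum of the constants $c$ such that
\begin{equation}\label{HC}
\|P_ty\|_r\le\|y\|_p\quad\text{for all }y\in\LL_T(H),\quad 1<p\le r<\infty,\quad t\ge\frac c4\log\frac{r-1}{p-1}.
\end{equation}
Nelson's estimate is the case $c=2$. We say that $T$ \emph{preserves charges} if $T(\Delta_H^{it}\otimes1)=(1\otimes\Delta_H^{it})T$ for all $t$. This holds for $T=qF$ with $-1\le q\le1$, and for the $q_{ij}$-twists defined in an eigenbasis of $\Delta_H$.

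\begin{thmB}
Let $T$ be a compatible braided crossing symmetric twist with $\|T\|\le1$. Assume that $\Delta_H\ne1$ is almost periodic, and put $b=\frac12\log\|\Delta_H\|\in(0,\infty]$. Then
$$b\coth(b/2)\le c(T,H)\le 2+b .$$
If $T$ preserves charges, then $c(T,H)=b\coth(b/2)$.
\end{thmB}

For the $q$-Araki-Woods algebras, Lee and Ricard \cite{LR11} showed that hypercontractivity holds precisely when $\Delta_H$ is bounded, with estimates of the time up to constants. The optimal logarithmic Sobolev constant of a single Bose mode was found by Beigi and Rahimi-Keshari \cite{BR23}. We do not determine $c(T,H)$ exactly when $T$ does not preserve charges, and we do not treat $\Delta_H$ with continuous spectrum.

The case $\|T\|=1$ contains many group algebras. We show that if the Cayley graph of a group $G$ is the $1$-skeleton of a CAT(0) cube complex, then $L(G)$ is a twisted Araki-Woods algebra whose number operator is the word length.

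\begin{corC}
Let a countable group $G$ act on a countable CAT(0) cube complex, freely on the vertices. Let $|g|$ be the edge distance from a fixed vertex $o$ to $go$. Then $\lambda_g\mapsto e^{-t|g|}\lambda_g$ is a contraction from $L^p(L(G))$ to $L^r(L(G))$ whenever $1<p\le r<\infty$ and $e^{-2t}\le(p-1)/(r-1)$. This time is optimal if some element has length one.
\end{corC}

This covers the word length on free groups, on right-angled Artin and Coxeter groups, and on groups acting simply transitively on the vertices of a product of trees, such as those studied by Burger and Mozes \cite{BM00}. For $\ZZ_2^n$ and $\ZZ$ one recovers the theorems of Bonami \cite{Bon70} and Weissler \cite{Wei80}. For free groups the statement was conjectured in \cite{JPPPR15}, where a nonoptimal time was obtained. It was proved for particular exponents in \cite{JPPP17}, and for $p=2$, $r\ge4$ in \cite{RX16}. The free group case may since have been settled by other means, and we claim no priority for that special case.

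These examples also explain why Biane's method is not available. Matrix models for all twists would make all of these groups hyperlinear, which to our knowledge is an open problem. Instead we follow the variational approach of Rothaus \cite{Rot86}. We take a near maximizer $x$ of entropy minus energy and differentiate its Euler-Lagrange equation. In the commutative case one then applies the inequality to the gradient of $x$. Here the gradient lies in a bimodule, where the left and right multiplications by $x$ differ, and two further ingredients are needed. A Wold decomposition (Lemma \ref{wold}) transfers the inequality to the bimodule for each of the two multiplications separately. A splitting inequality (Lemma \ref{split}) then divides the gradient into a left part and a right part at no cost in energy, so that the two estimates can be added.

Section 2 fixes the notation. Section 3 studies the gradient bimodule and contains the two lemmas just mentioned. Theorems A and B are proved in Section 4, and Corollary C in Section 5.

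\section{Preliminary}
Hilbert spaces are separable, $\HH\neq0$, and inner products are linear in the second variable. If $A$ is self-adjoint and bounded below, $A[\xi]\in(-\infty,\infty]$ denotes its closed quadratic form. Inequalities between such operators refer to these forms.

\subsection{Twisted Fock space and twisted Araki-Woods algebra}
Let $H\subset\HH$ be a standard subspace with Tomita operator $S_H=J_H\Delta_H^{1/2}$. For $T\in B(\HH\otimes\HH)$, let $T_k$ be $T$ acting on the legs $k,k+1$ of $\HH^{\otimes n}$.

\begin{defn}\label{twist}
In this paper a \emph{twist} for $H$ is a self-adjoint contraction $T$ on $\HH\otimes\HH$ which is
\begin{enumerate}[a)]
\item compatible: $[T,\Delta_H^{it}\otimes\Delta_H^{it}]=0$ for all $t\in\RR$;
\item braided: $T_1T_2T_1=T_2T_1T_2$;
\item crossing symmetric: for all $\psi_1,\dots,\psi_4\in\HH$, the function
$$t\mapsto\langle\psi_2\otimes\psi_1,(\Delta_H^{it}\otimes1)T(1\otimes\Delta_H^{-it})(\psi_3\otimes\psi_4)\rangle$$
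has a bounded continuous extension to $0\le\operatorname{Im}z\le1/2$, analytic in the interior, whose value at $t+i/2$ is
$\langle\psi_1\otimes J_H\psi_4,(1\otimes\Delta_H^{it})T(\Delta_H^{-it}\otimes1)(J_H\psi_2\otimes\psi_3)\rangle$.
\end{enumerate}
\end{defn}

Put $R_{T,n}=1+T_1+T_1T_2+\dots+T_1\cdots T_{n-1}$, $P_{T,1}=1$ and $P_{T,n}=(1\otimes P_{T,n-1})R_{T,n}$. By \cite{BS94},
\begin{equation}\label{P}
P_{T,n}=\sum_{\pi\in S_n}T_\pi,\qquad 0\le P_{T,n}\le n(1\otimes P_{T,n-1}),
\end{equation}
where $T_\pi$ is the product of the $T_k$ along a reduced word for $\pi$. Grouping the permutations into cosets shows that $1+T_k$ is a right factor of $P_{T,n}$. Hence
\begin{equation}\label{ker}
\ker(1+T_k)\subset\ker P_{T,n}.
\end{equation}
Let $\HH_{T,n}$ be the separated completion of $\HH^{\otimes n}$ for $\langle\cdot,P_{T,n}\cdot\rangle$, with quotient map $[\,\cdot\,]$, and let $\FF=\FF_T(\HH)=\CC\Omega\oplus\bigoplus_{n\ge1}\HH_{T,n}$. The number operator $N$ equals $n$ on $\HH_{T,n}$. The creation operators and their adjoints are
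$$a_T^*(h)[\eta]=[h\otimes\eta],\qquad a_T(h)[\eta]=[a(h)R_{T,n}\eta],\qquad\eta\in\HH^{\otimes n},$$
where $a(h)$ contracts the first leg with $h$. For $h\in H+iH$ put $X_T(h)=a_T^*(h)+a_T(S_Hh)$. Finite particle vectors are analytic for these operators, and
$$M=\LL_T(H)=\{e^{iX_T(h)}:h\in H\}'',\qquad\varphi=\langle\Omega,\cdot\,\Omega\rangle .$$

\begin{thm}[\cite{CL23}, Corollary 3.23 and Proposition 3.25]\label{modular}
The vector $\Omega$ is cyclic and separating for $M$. Its modular data are given by
\begin{align*}
\Delta^{it}[h_1\otimes\dots\otimes h_n]&=[\Delta_H^{it}h_1\otimes\dots\otimes\Delta_H^{it}h_n],\\
J[h_1\otimes\dots\otimes h_n]&=[J_Hh_n\otimes\dots\otimes J_Hh_1].
\end{align*}
\end{thm}

\begin{lem}\label{tensor}
For every $n$ there is a twist $T'$ for $H^{\oplus n}$ such that $\LL_{T'}(H^{\oplus n})\cong M^{\bar\otimes n}$, with vacuum state $\varphi^{\otimes n}$ and with $e^{-tN}$ corresponding to $(e^{-tN})^{\otimes n}$. If $T$ preserves charges, so does $T'$.
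\end{lem}
\begin{proof}
Let $T'$ act as $T$ on two letters from the same summand, and as $F$ on letters from different summands. Compatibility, the braid relation and the last assertion are immediate. Crossing symmetry is a linear condition, and $T'$ is the flip of $\HH^{\oplus n}$ plus $n$ copies of $T-F$. So $T'$ is a twist.

By \eqref{ker}, sorting the letters of a word by summand does not change its class. In the inner product of two sorted words, only the permutations preserving the blocks contribute to \eqref{P}. This gives a unitary $\FF_{T'}(\HH^{\oplus n})\to\FF^{\otimes n}$ which carries the creation operators of the $j$-th summand to those of the $j$-th factor.
\end{proof}

\subsection{$L^p$ spaces and the centralizer}
Let $d\in L^1(M)$ be the density of $\varphi$ in Haagerup's $L^1$ space. We identify $\FF$ with $L^2(M)$ by $y\Omega=yd^{1/2}$, so that $J\eta=\eta^*$. For $y,z\in M$ put
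$$\|y\|_p=\|d^{1/2p}yd^{1/2p}\|_{L^p(M)},\qquad(z,y)=\langle\Delta^{1/4}z\Omega,\Delta^{1/4}y\Omega\rangle .$$
A \emph{Markov map} is a normal unital completely positive map which preserves the state and commutes with its modular group $\sigma$. We use the following standard facts (see \cite{Kos84,HJX10}).

The norms $\|\cdot\|_p$ and $\|\cdot\|_{p'}$ are dual for $(\cdot,\cdot)$ when $1/p+1/p'=1$. They are monotone on $M_+$ and multiplicative on elementary tensors, and Markov maps contract them. For $p<\infty$, bounded $*$-strong convergence implies convergence in $\|\cdot\|_p$, and $d^{1/2p}M_+d^{1/2p}$ is dense in $L^p(M)_+$. Finally,
\begin{equation}\label{block}
\begin{pmatrix}y_1&y\\y^*&y_2\end{pmatrix}\ge0\quad\Longrightarrow\quad\|y\|_p^2\le\|y_1\|_p\|y_2\|_p .
\end{equation}
An operator on $L^2(M)$ is \emph{$2$-positive} if its entrywise action preserves the positive cone of $L^2(M_2(M))$. The $L^2$ extension of a Markov map is $2$-positive.

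The centralizer $M^\varphi$ has the trace $\tau=\varphi|_{M^\varphi}$. On it, $\|\cdot\|_p$ is the tracial $L^p$ norm, and $L^2(M^\varphi)=\ker(\Delta-1)$. We regard vectors of $L^2(M^\varphi)$ as operators affiliated with $M^\varphi$, so that $\Omega=1$.

In a tracial algebra, the left and right multiplications $L_y$ and $R_x$ by self-adjoint affiliated operators commute strongly. If $\nu$ is their joint spectral measure at the vector $1$, then $\tau(f(y)g(x))=\int f(s)g(t)\,d\nu(s,t)$. Thus a pointwise inequality between finite sums of integrable products $f(s)g(t)$ gives a trace inequality. We refer to this as \emph{Klein's inequality}.

\section{The Gradient Bimodule}
\subsection{Doubling and the gradient}
Let $T\otimes F$ act on $(\HH\otimes\CC^k)^{\otimes2}$ as $T$ on the $\HH$ legs and as the flip on the $\CC^k$ legs. Each condition of Definition \ref{twist} factorizes, so this is a twist for $H\otimes\RR^k$. Denote its algebra by $M^{(k)}$. We say that the vectors in $\HH\otimes e_j$ have \emph{colour} $j$.

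An orthogonal matrix $O$ on $\RR^k$ induces a state preserving automorphism of $M^{(k)}$, implemented by the tensor powers of $1\otimes O$. For $j<k$, the fields of the first $j$ colours leave the Fock space of those colours invariant. Since $\Omega$ is separating, they generate a copy of $M^{(j)}$ in $M^{(k)}$. This copy is $\sigma$-invariant by Theorem \ref{modular}, so it is the range of a state preserving conditional expectation. Every real contraction is a corner of an orthogonal matrix. It follows that the second quantization of $1\otimes C$ is the $L^2$ extension of a Markov map, for every real contraction $C$.

Taking $C=e^{-t}$ gives the Markov maps $P_t$ on $M$, with $P_t(y)\Omega=e^{-tN}y\Omega$. Now let $\widetilde M=M^{(2)}$, acting on $\widetilde\FF$, and identify $M$ with its subalgebra of colour $1$. We keep the symbols $\varphi,\tau,\Delta,J,a_T$ for $\widetilde M$. Let $N_j$ count the letters of colour $j$. Taking $C=\operatorname{diag}(e^{-t},1)$ shows that $e^{-tN_1}$ is $2$-positive. Put
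$$\XX=\ker(N_2-1),\qquad\XX^0=\XX\cap L^2(\widetilde M^\varphi).$$
The space $\XX$ is invariant under $M$ and $J$, so it is an $M$-bimodule, and $\XX^0$ is an $M^\varphi$-bimodule.

Let $U_\theta$ be the unitary on $\widetilde\FF$ given by the rotation of $\RR^2$ through the angle $\theta$. For $f\in C^1(\RR)$ let $f^{[1]}(s,t)=(f(s)-f(t))/(s-t)$. Such quotients are always extended to the diagonal by continuity. Part b) below is the usual chain rule for derivations, as in \cite{CS03}.

\begin{lem}\label{gradient}
\begin{enumerate}[a)]
\item For $\eta\in\FF$, the derivative $\delta\eta=\frac{d}{d\theta}U_\theta\eta|_{\theta=0}$ exists if and only if $N[\eta]<\infty$. In this case $\delta\eta\in\XX$ and $\|\delta\eta\|^2=N[\eta]$. If $\eta\in D(N)$, then
$$N_1[\delta\eta]=\|N\eta\|^2-N[\eta].$$
\item Let $x=x^*\in L^2(M^\varphi)$ with $N[x]<\infty$, and let $f\in C^1(\RR)$ have bounded derivative. Then $\delta x\in\XX^0$, $N[f(x)]<\infty$, and $\delta f(x)=f^{[1]}(L_x,R_x)\delta x$.
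\end{enumerate}
\end{lem}
\begin{proof}
a) We have $\|U_\theta\eta-\eta\|^2=2\langle\eta,(1-(\cos\theta)^N)\eta\rangle$. This gives the domain and the norm of $\delta$. If $\eta\in\HH_{T,n}$, then $\delta\eta$ has one letter of colour $2$ and $n-1$ letters of colour $1$, which gives the rest.

b) The unitaries $U_\theta$ commute with $\Delta$ and implement automorphisms of $\widetilde M^\varphi$. With $x_\theta=U_\theta x$ we have
$$U_\theta f(x)-f(x)=f^{[1]}(L_{x_\theta},R_x)(x_\theta-x).$$
Since $L_{x_\theta}=U_\theta L_xU_\theta^*$, the operators $g(L_{x_\theta},R_x)$ converge strongly to $g(L_x,R_x)$ for $g\in C_0(\RR)\otimes C_0(\RR)$, and hence for every bounded continuous $g$. Divide by $\theta$ and let $\theta\to0$.
\end{proof}

\subsection{A Wold decomposition}
The bimodule $\XX$ depends on $T$ in a complicated way, but as a graded left module it is always free. Let
$$\KK=\{k\in\XX:\ k\perp a_T^*(h)\zeta\text{ for all $h$ of colour $1$ and all finite particle }\zeta\in\XX\}.$$
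This space reduces $N_1$ and $\Delta$. Its homogeneous vectors are killed by the annihilation operators of colour $1$.

\begin{lem}\label{wold}
The formula $V([h_1\otimes\dots\otimes h_m]\otimes k)=a_T^*(h_1)\cdots a_T^*(h_m)k$ defines a unitary $V:\FF\otimes\KK\to\XX$, and
$$V^*yV=y\otimes1\quad(y\in M),\qquad V^*N_1V=N\otimes1+1\otimes N_1,\qquad V^*\Delta^{it}V=\Delta^{it}\otimes\Delta^{it}.$$
\end{lem}
\begin{proof}
In this proof we write $T$ for $T\otimes F$ and $\widetilde\HH$ for $\HH\otimes\CC^2$. By \eqref{P}, concatenation is a bounded map $\widetilde\HH^{\otimes m}\otimes\widetilde\HH_{T,n}\to\widetilde\HH_{T,m+n}$, which we write as $\eta\otimes k\mapsto\eta\cdot k$. Let $\nabla:\widetilde\HH_{T,n}\to\widetilde\HH\otimes\widetilde\HH_{T,n-1}$ be the adjoint of concatenation with one letter. It is induced by $R_{T,n}$. We have
$$R_{T,m+n}=R_{T,m}\otimes1+T_1\cdots T_m(1^{\otimes m}\otimes R_{T,n}).$$
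Therefore, for $\eta\in\widetilde\HH^{\otimes m}$ and $k\in\widetilde\HH_{T,n}$, the vector $a_T(h)(\eta\cdot k)$ is the sum of $(a(h)R_{T,m}\eta)\cdot k$ and the concatenation of
\begin{equation}\label{second}
\big(a(h)T_1\cdots T_m\otimes1\big)(\eta\otimes\nabla k).
\end{equation}
Suppose that $h$ has colour $1$ and $k\in\KK$. The operator $T_1\cdots T_m$ moves the colour of leg $m+1$ to leg $1$. So \eqref{second} only involves the component of $\nabla k$ whose first leg has colour $1$, and this component vanishes by the definition of $\KK$. Thus
$$a_T(h)(\eta\cdot k)=(a(h)R_{T,m}\eta)\cdot k .$$
Induction on the degree now gives $\langle\eta\cdot k,\eta'\cdot k'\rangle=\langle[\eta],[\eta']\rangle\langle k,k'\rangle$ for $\eta,\eta'$ of colour $1$. So $V$ is a well-defined isometry.

The subspace of $\XX$ where $N_1=n$ is spanned by its intersection with $\KK$ and by the vectors $a_T^*(h)\zeta$, where $h$ has colour $1$ and $\zeta\in\XX$ has $N_1=n-1$. By induction on $n$, $V$ is onto. It intertwines the fields of colour $1$ on finite particle vectors, and hence intertwines the actions of $M$. The other two formulas are clear.
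\end{proof}

\subsection{Two consequences of $2$-positivity}
The first inequality below is the usual contraction property of noncommutative Dirichlet forms \cite{DL92}.

\begin{lem}\label{polar}
Let $\eta\in\FF$ be a unit vector with $\Delta\eta=e^\gamma\eta$. Then $y=|\eta|$ and $y'=|\eta^*|$ are positive unit vectors of $L^2(M^\varphi)$, and
$$N[y]+N[y']\le2N[\eta].$$
Moreover $\langle\eta,z\eta\rangle=\tau(zy'^2)$ for $z\in M^\varphi$, and $\tau(g(y^2))=e^{-\gamma}\tau(g(e^\gamma y'^2))$ for every Lipschitz function $g$ with $g(0)=0$.
\end{lem}
\begin{proof}
Let $\eta=v|\eta|$ be the polar decomposition in $L^2(M)$. By uniqueness, $|\eta|$ and $|\eta^*|=v|\eta|v^*$ are $\Delta$-invariant and $\sigma_t(v)=e^{i\gamma t}v$. Thus $d^{1/2}v^*=e^{-\gamma/2}v^*d^{1/2}$, and $y'=e^{-\gamma/2}vyv^*$ as operators affiliated with $M^\varphi$. Also $\tau(vzv^*)=e^\gamma\tau(zv^*v)$ for $z\in M^\varphi$. This gives the formula for $\tau(g(y^2))$. The formula for $\langle\eta,z\eta\rangle$ holds because $\eta\eta^*=|\eta^*|^2$.

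The two matrices $Q_\pm=\begin{pmatrix}|\eta^*|&\pm\eta\\\pm\eta^*&|\eta|\end{pmatrix}$ are positive, so $\langle Q_+,e^{-tN}Q_-\rangle\ge0$. This reads
$$2\langle\eta,e^{-tN}\eta\rangle\le\langle y,e^{-tN}y\rangle+\langle y',e^{-tN}y'\rangle .$$
Subtract both sides from $2$, divide by $t$, and let $t\to0$.
\end{proof}

The next lemma is a noncommutative form of the ground state substitution for Schr\"odinger operators.

\begin{lem}\label{split}
Let $(\mathcal M,\tau)$ be a tracial von Neumann algebra. Let $A$ be self-adjoint and bounded below on $L^2(\mathcal M)$, with $e^{-tA}$ $2$-positive for all $t\geq0$. Suppose that $x\in D(A)$ is positive and that $Ax\ge\eps1$ for some $\eps>0$. Then $x$ has trivial kernel, and for every $\rho>0$ the contraction $m=L_x(L_x+\rho R_x)^{-1}$ satisfies
$$A[\xi]\ge A[m\xi]+A[(1-m)\xi],\qquad\forall\xi\in L^2(\mathcal M).$$
\end{lem}
\begin{proof}
Put $\Psi_t=e^{-tA}$. Then $x-\Psi_tx=\int_0^t\Psi_sAx\,ds\ge0$. If $e$ is the kernel projection of $x$, then $\langle e,x-\Psi_tx\rangle=-\langle e,\Psi_tx\rangle\le0$. Hence $\langle e,Ax\rangle\le0$, and $e=0$.

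For $z\in\mathcal M$, the matrices
$$Q_1=\begin{pmatrix}x&xz\\z^*x&z^*xz\end{pmatrix},\qquad Q_2=\begin{pmatrix}zxz^*&-zx\\-xz^*&x\end{pmatrix}$$
are positive. Expanding $\langle Q_1,\Psi_tQ_2\rangle\ge0$ and using $\Psi_tx\le x$, we obtain
$$2\re\langle xz,\Psi_t(zx)\rangle\le\langle\Psi_tx,zxz^*+z^*xz\rangle\le\langle x,zxz^*+z^*xz\rangle=2\langle xz,zx\rangle .$$
If $\xi=xz+\rho zx$, then $m\xi=xz$ and $(1-m)\xi=\rho zx$. For such $\xi$ we have therefore shown that
\begin{equation}\label{cross}
\re\langle m\xi,(1-\Psi_t)(1-m)\xi\rangle\ge0 .
\end{equation}
These vectors are dense. Indeed, $L_x+\rho R_x$ is bounded and invertible on $e_nL^2(\mathcal M)e_n$, where $e_n=1_{[1/n,n]}(x)\uparrow1$. So \eqref{cross} holds for all $\xi$. This is the asserted inequality with $(1-\Psi_t)/t$ in place of $A$. Let $t\to0$.
\end{proof}

\section{Logarithmic Sobolev Inequality and Hypercontractivity}
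In this section $\Delta_H$ is almost periodic, that is, diagonalizable. Except in Subsection \ref{optimality} it is also bounded, so that $\|\log\Delta_H\|=2b<\infty$. The tracial case is $b=0$. Put
$$\psi(u)=u\coth(u/2),\quad\psi(0)=2,\qquad c_0=\begin{cases}\psi(b)&\text{if $T$ preserves charges,}\\2+b&\text{otherwise.}\end{cases}$$
The function $\psi$ is even and increases on $[0,\infty)$, and $\psi(u)>|u|$.

\begin{thm}\label{LSI}
Every positive unit vector $y\in L^2(M^\varphi)$ satisfies $\tau(y^2\log y^2)\le c_0N[y]$.
\end{thm}

The proof takes the next three subsections. For Theorem A alone one may put $b=\gamma=0$ throughout, and skip Lemma \ref{onesided} b), Lemma \ref{scalar} and Case 2 in the proof.

\subsection{Near maximizers}
Fix $c>c_0$, and fix $\ell\ge1$ so large that $b(1+1/\ell)\le c$. We truncate the logarithm with $\chi(u)=\ell\tanh(u/\ell)$, which satisfies $|\chi|\le\ell$, $0\le\chi'\le1$ and $|\chi''|\le1/\ell$. For $\gamma\in\RR$ and $a\ge0$, put
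$$\Phi_\gamma(a)=\int_0^a\chi(\gamma+\log s)\,ds,\qquad\Theta_\gamma(a)=a\Phi_\gamma'(a)-\Phi_\gamma(a)=\int_0^a\chi'(\gamma+\log s)\,ds .$$
Then $\Phi_\gamma$ is convex, and
\begin{equation}\label{scaling}
\Phi_\gamma(a)=e^{-\gamma}\Phi_0(e^\gamma a),\qquad|\Theta_\gamma(a)-\Theta_0(a)|\le|\gamma|a/\ell .
\end{equation}
Let $w(s)=\chi(\log s^2)$, $\kappa(s)=\chi'(\log s^2)$ and $f(s)=sw(s)$. The function $f$ is $C^1$ on $\RR$ with bounded derivative, and $2f$ is the derivative of $\Phi_0(s^2)$. By Klein's inequality, $y\mapsto\tau(\Phi_0(y^2))$ is differentiable on the self-adjoint part of $L^2(M^\varphi)$, with gradient $2f(y)$.

Let $\Sigma$ be the set of positive unit vectors in $L^2(M^\varphi)$, and define
$$\GG(y)=\tau(\Phi_0(y^2))-cN[y],\qquad\lambda=\sup_\Sigma\GG\in[-\ell,\ell].$$
We will show that $\lambda=\GG(1)$ when $\ell$ is large.

\begin{lem}\label{maximizer}
For $0<\eps\le1$ there are $x\in\Sigma\cap D(N)$, $\mu\in\RR$, and $h\in L^2(M^\varphi)$ with $h\ge\eps1$ and $\|h\|\le2\eps$, such that
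\begin{gather}
cNx+\mu x=f(x)+h,\label{EL}\\
\lambda\le\GG(x)+4\eps,\qquad\lambda+\tau(\Theta_0(x^2))\le\mu+2\eps .\label{near}
\end{gather}
Moreover $\|Nx\|\le C_\ell$, where $C_\ell$ does not depend on $\eps$.
\end{lem}
\begin{proof}
We use the argument of Borwein and Preiss \cite{BP87}. The function $\GG_0=\GG+2\eps\langle1,\cdot\rangle$ is upper semicontinuous and bounded above on the complete space $\Sigma$. Choose inductively $x_n\in\Sigma$ with $\GG_n(x_n)\ge\sup\GG_n-8^{-n}$, and put
$$\GG_{n+1}=\GG_n-\eps2^{-n-1}\|\cdot-x_n\|^2 .$$
Since $\GG_{n+1}(x_n)=\GG_n(x_n)$, we get $\eps2^{-n-1}\|x_{n+1}-x_n\|^2\le2\cdot8^{-n}$. So $x_n$ converges to some $x\in\Sigma$. The perturbations converge uniformly, so $x$ maximizes $\lim_n\GG_n$. Up to an additive constant, this limit is
$$\GG+2\langle h,\cdot\rangle,\qquad h=\eps\Big(1+\sum_{n\ge0}2^{-n-1}x_n\Big).$$

For self-adjoint $y$ we have $N[|y|]\le N[y]$ by Lemma \ref{polar}, and $\langle h,|y|\rangle\ge\langle h,y\rangle$. Thus $x$ is a maximizer among all self-adjoint unit vectors of $L^2(M^\varphi)$. Varying $x$ in the form domain of $N$ gives $x\in D(N)$ and \eqref{EL}, with
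$$\mu=\tau(w(x)x^2)-cN[x]+\langle h,x\rangle=\GG(x)+\tau(\Theta_0(x^2))+\langle h,x\rangle .$$
As $h\ge0$, maximality gives $\lambda\le\GG(x)+2\langle h,x\rangle$, and \eqref{near} follows. These formulas also show that $|\mu|\le\ell+4$. Then \eqref{EL} bounds $\|Nx\|$.
\end{proof}

\subsection{One-sided estimates on the gradient bimodule}
Fix $x,\mu,h$ as in Lemma \ref{maximizer}, and put $W=w(x)$ and $\vartheta=2\eps+(b+b^2)/\ell$.

If $T$ preserves charges, then letting $\Delta_H^{it}$ act on the letters of just one colour commutes with $T\otimes F$. In this case let $B$ be the operator on $\XX$ which applies $\frac12\log\Delta_H$ to the letter of colour $2$. It is diagonalizable with $\|B\|\le b$. It commutes with $M$, $N_1$ and $\Delta$, and it satisfies $JBJ=-B$ and $V^*BV=1\otimes B$. Hence $\XX^0$ is the direct sum of the $M^\varphi$-bimodules $\XX^0_u=\XX^0\cap\ker(B-u)$, $|u|\le b$.

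\begin{lem}\label{onesided}
\begin{enumerate}[a)]
\item On $\XX^0$, both $L_W$ and $R_W$ are at most $cN_1+\mu+\vartheta+b$.
\item If $T$ preserves charges, then on $\XX^0_u$ both $L_{W-u\kappa(x)}$ and $R_{W+u\kappa(x)}$ are at most $cN_1+\mu+\vartheta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W_\gamma=\chi(\gamma+\log x^2)$, and take $\eta,y,y'$ as in Lemma \ref{polar}. Klein's inequality for the tangent lines of the convex functions $\Phi_0$ and $\Phi_\gamma$ gives
\begin{align*}
\langle\eta,W\eta\rangle&\le\tau(\Phi_0(y'^2))+\tau(\Theta_0(x^2)),\\
\langle\eta,W_\gamma\eta\rangle&\le\tau(\Phi_\gamma(y'^2))+\tau(\Theta_\gamma(x^2))\le\tau(\Phi_0(y^2))+\tau(\Theta_0(x^2))+|\gamma|/\ell .
\end{align*}
The last step uses Lemma \ref{polar} and \eqref{scaling}. Average the two lines, and use $\GG(y),\GG(y')\le\lambda$, Lemma \ref{polar} and \eqref{near}. We find
\begin{equation}\label{onF}
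\tfrac12(W+W_\gamma)\le cN+\mu+2\eps+\frac{|\gamma|}{2\ell}\qquad\text{on }\FF_\gamma:=\ker(\Delta-e^\gamma)\subset\FF .
\end{equation}

Choose an orthonormal basis of $\KK$ consisting of joint eigenvectors $k$, say $N_1k=nk$ and $\Delta k=e^{-\gamma}k$. By Lemma \ref{wold}, $\XX^0$ is the direct sum of the spaces $V(\FF_\gamma\otimes k)$. On such a space, $L_W$ acts as $W$ and $N_1$ acts as $N+n$. The vector $k$ has $n+1$ letters, so $|\gamma|\le2b(n+1)$ and $W_\gamma\ge W-2b(n+1)$. Now \eqref{onF} gives
$$W\le cN+\mu+2\eps+b(1+1/\ell)(n+1)\le c(N+n)+\mu+\vartheta+b .$$
This proves a) for $L_W$.

For b), choose the basis so that also $Bk=uk$. Only the $n$ letters of colour $1$ contribute to $\gamma+2u$, so $|\gamma+2u|\le2bn$. By the bounds on $\chi'$ and $\chi''$,
$$W_\gamma\ge W_{-2u}-2bn\ge W-2u\kappa(x)-2b^2/\ell-2bn .$$
Substituting this in \eqref{onF} proves b) for the left action.

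The estimates for the right action follow by applying $J$, which commutes with $N_1$ and maps $\XX^0_{-u}$ onto $\XX^0_u$.
\end{proof}

\subsection{The main estimate}
\begin{lem}\label{scalar}
There is a continuous function $u\mapsto\rho(u)>0$ on $\RR$ such that, with $\rho=\rho(u)$,
$$\psi(D)-(D-u)\frac{e^D-\rho}{e^D+\rho}\le\psi(u),\qquad\forall D\in\RR .$$
\end{lem}
\begin{proof}
The function $\psi(D)-D=2/\int_0^1e^{sD}ds$ has negative derivative, and $\psi$ is even. So $|\psi'|<1$, and we may define $\rho$ by $(e^u-\rho)/(e^u+\rho)=\psi'(u)$. Let $g(D)$ be the right side minus the left side. It vanishes to second order at $u$. Expanding,
$$g(D)(1-e^{-D})(e^D+\rho)=(\psi(u)-u)e^D-\rho(\psi(u)+u)e^{-D}+(\text{an affine function of }D).$$
The right side has a positive third derivative, so it has at most three zeros counted with multiplicity. The zero of $1-e^{-D}$ and the double zero of $g$ account for all of them. Hence $g$ does not change sign, and it is positive for large $D$.
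\end{proof}

\begin{proof}[Proof of Theorem \ref{LSI}]
Consider the Schr\"odinger operator
$$A=cN_1+\mu-\tfrac12(L_W+R_W)\qquad\text{on }L^2(\widetilde M^\varphi).$$
The operators $e^{-tN_1}$ and $\zeta\mapsto e^{tW/2}\zeta e^{tW/2}$ are $2$-positive, so $e^{-tA}$ is $2$-positive by the Trotter product formula. By \eqref{EL}, $Ax=h\ge\eps1$. Thus Lemma \ref{split} applies.

Let $\xi=\delta x\in\XX^0$. We abbreviate the commuting operators $L_x$ and $R_x$ by $s$ and $t$, and put
$$D=\log(s/t),\qquad\omega=\tfrac12(w(s)-w(t)).$$
Note that $\omega$ lies between $0$ and $D$, and that
$$f^{[1]}(s,t)=\tfrac12(w(s)+w(t))+\omega\,\frac{s+t}{s-t}.$$
Take the inner product of \eqref{EL} with $Nx$. By Lemma \ref{gradient}, the left side is $cN_1[\xi]+(c+\mu)\|\xi\|^2$, and $\langle Nx,f(x)\rangle=\langle\xi,f^{[1]}(s,t)\xi\rangle$. Therefore
\begin{equation}\label{bochner}
A[\xi]+c\|\xi\|^2=\Big\langle\xi,\omega\,\frac{s+t}{s-t}\,\xi\Big\rangle+\langle Nx,h\rangle .
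\end{equation}
We now bound $A[\xi]$ from below.

\medskip\noindent\emph{Case 1: the constant $2+b$, for any twist.} Lemma \ref{onesided} a) says that on $\XX^0$
$$A\ge\omega-b-\vartheta\qquad\text{and}\qquad A\ge-\omega-b-\vartheta .$$
Let $m=s/(s+t)$. Apply the first inequality to $m\xi$ and the second to $(1-m)\xi$. Both vectors lie in the bimodule $\XX^0$. Since $m^2-(1-m)^2=(s-t)/(s+t)$ and $m^2+(1-m)^2\le1$, Lemma \ref{split} gives
$$A[\xi]\ge\Big\langle\xi,\omega\,\frac{s-t}{s+t}\,\xi\Big\rangle-(b+\vartheta)\|\xi\|^2 .$$
On the other hand,
$$\omega\Big(\frac{s+t}{s-t}-\frac{s-t}{s+t}\Big)=\frac{2\omega}{\sinh D}\le\frac{2D}{\sinh D}\le2 .$$
So \eqref{bochner} implies $(c-2-b-\vartheta)\|\xi\|^2\le\langle Nx,h\rangle$.

\medskip\noindent\emph{Case 2: $T$ preserves charges.} The bimodules $\XX^0_u$ reduce $A$, $s$ and $t$. On $\XX^0_u$, Lemma \ref{onesided} b) says that
$$A\ge\omega-u\kappa(s)-\vartheta\qquad\text{and}\qquad A\ge-\omega+u\kappa(t)-\vartheta .$$
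We split the component of $\xi$ in $\XX^0_u$ as in Case 1, but with $m=s/(s+\rho t)$ and $\rho=\rho(u)$. This yields $(c-\vartheta)\|\xi\|^2\le\langle\xi,K\xi\rangle+\langle Nx,h\rangle$, where on $\XX^0_u$
$$K=\omega\,\beta(D)+u\big(m^2\kappa(s)-(1-m)^2\kappa(t)\big),\qquad\beta(D)=\coth\frac D2-\frac{e^D-\rho}{e^D+\rho}.$$

We estimate $K$ as a scalar function of $s,t>0$. Below, $C$ denotes constants depending only on $b$. Let $\kappa_0=\kappa(\max(s,t))\in[0,1]$. Since $|\chi''|\le1/\ell$,
$$|\omega-\kappa_0D|\le D^2/\ell,\qquad|\kappa(s)-\kappa(t)|\le2|D|/\ell .$$
Also $|\beta(D)|\le C/|\sinh D|$, $1-m\le Ce^{-D}$ and $m\le Ce^D$. Hence replacing $\omega$ by $\kappa_0D$, and both $\kappa(s)$ and $\kappa(t)$ by $\kappa_0$, changes $K$ by at most $C/\ell$. By Lemma \ref{scalar},
$$K\le\kappa_0\Big(\psi(D)-(D-u)\frac{e^D-\rho}{e^D+\rho}\Big)+\frac C\ell\le\psi(b)+\frac C\ell .$$

\medskip\noindent\emph{Conclusion.} Recall that $\|\xi\|^2=N[x]$. In both cases we have shown that
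$$(c-c_0-C/\ell-2\eps)\,N[x]\le2\eps C_\ell .$$
Fix $\ell$ so large that $c-c_0-C/\ell>0$, and let $\eps\to0$. Then $N[x]\to0$. Since $x\in\Sigma$ and $N\ge1$ on $\Omega^\perp$, it follows that $x\to1$ in $L^2$. By \eqref{near}, $\lambda\le\Phi_0(1)$, that is,
$$\tau(\Phi_0(y^2))\le\Phi_0(1)+cN[y],\qquad\forall y\in\Sigma .$$
As $\ell\to\infty$, we have $\Phi_0(a)\to a\log a-a$, and always $\Phi_0\ge-1$. Fatou's lemma gives $\tau(y^2\log y^2)\le cN[y]$. Finally let $c\downarrow c_0$.
\end{proof}

\subsection{Hypercontractivity}
\begin{prop}\label{upper}
The estimate \eqref{HC} holds with $c=c_0$.
\end{prop}
\begin{proof}
Since $P_t$ is a contraction for $\|\cdot\|_r$, we may assume $t=\frac{c_0}4\log\frac{r-1}{p-1}$.

1) \emph{Positive elements of the centralizer.} This step is Gross's argument \cite{Gro75}. Write $\Ent(a)=\tau(a\log a)-\tau(a)\log\tau(a)$. Let $y\in M^\varphi$ be positive and invertible, and let $v>1$. By the Cauchy-Schwarz inequality, the squared divided difference of $s^{v/2}$ is at most $\frac{v^2}{4(v-1)}$ times the divided difference of $s^{v-1}$. So if $y\in D(N)$, then Theorem \ref{LSI} and Lemma \ref{gradient} give
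$$\Ent(y^v)\le c_0N[y^{v/2}]\le\frac{c_0v^2}{4(v-1)}\langle Ny,y^{v-1}\rangle .$$
For any positive invertible $y\in M^\varphi$, put $y_s=P_sy$ and $v=v(s)=1+(p-1)e^{4s/c_0}$. The path $y_s$ is continuous in $L^2$ and smooth for $s>0$, and its spectrum stays in a compact subset of $(0,\infty)$. Hence for $s>0$,
$$\frac d{ds}\log\|y_s\|_{v}=\frac1{\tau(y_s^v)}\Big(\frac{4(v-1)}{c_0v^2}\Ent(y_s^v)-\langle Ny_s,y_s^{v-1}\rangle\Big)\le0 .$$
So $\|P_ty\|_r\le\|y\|_p$. By continuity this holds for all positive $y\in M^\varphi$.

2) \emph{Positive elements of $M$.} We use tensor powers and pinching, a device from quantum information theory \cite{Hay02}. Let $y=z^*z$, where $z$ is a sum of $k$ eigenoperators of $\sigma$. Then $z^{\otimes n}=\sum_jZ_j$ is a sum of at most $(n+1)^k$ eigenoperators with distinct eigenvalues. If $E_n$ is the expectation onto the centralizer of $\varphi^{\otimes n}$, then
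$$y^{\otimes n}\le(n+1)^k\sum_jZ_j^*Z_j=(n+1)^kE_n(y^{\otimes n}).$$
By Lemma \ref{tensor}, step 1) applies to $M^{\bar\otimes n}$ with the same $c_0$. Therefore
$$\|P_ty\|_r^n\le(n+1)^k\|P_t^{\otimes n}E_n(y^{\otimes n})\|_r\le(n+1)^k\|E_n(y^{\otimes n})\|_p\le(n+1)^k\|y\|_p^n .$$
Take $n$-th roots and let $n\to\infty$. Since $\varphi$ is almost periodic, the eigenoperators span a weakly dense $*$-subalgebra. By Kaplansky's density theorem, the estimate extends to all of $M_+$.

3) \emph{General elements.} Let $y\in M$ and $Y=d^{1/2p}yd^{1/2p}$. Choose positive matrices $\left(\begin{smallmatrix}y_n'&y_n\\y_n^*&y_n''\end{smallmatrix}\right)\in M_2(M)$ whose images in $L^p$ converge to $\left(\begin{smallmatrix}|Y^*|&Y\\Y^*&|Y|\end{smallmatrix}\right)$. By complete positivity of $P_t$, \eqref{block} and step 2),
$$\|P_ty_n\|_r^2\le\|y_n'\|_p\|y_n''\|_p\longrightarrow\|y\|_p^2 .$$
Since $(z,P_ty_n)\to(z,P_ty)$ for all $z\in M$, duality gives $\|P_ty\|_r\le\|y\|_p$.
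\end{proof}

\subsection{Optimality}\label{optimality}
\begin{proof}[Proof of Theorem A]
Here $M^\varphi=M$ and $c_0=2$. The condition on $t$ is sufficient by Proposition \ref{upper}. The logarithmic Sobolev inequality follows by applying Theorem \ref{LSI} to $|x|$ and $|x^*|$ and using Lemma \ref{polar}.

For necessity, let $z=z^*\in M$ with $\tau(z)=0$. Then $\|1+\eps z\|_p^2=1+(p-1)\eps^2\|z\|_2^2+o(\eps^2)$. So contractivity implies $(r-1)\|P_tz\|_2^2\le(p-1)\|z\|_2^2$. Let $z\Omega$ converge to a unit vector of $H$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The upper bounds are Proposition \ref{upper}. Suppose that \eqref{HC} holds for some $c<\infty$, and let $e^{2u}>1$ be an eigenvalue of $\Delta_H$. It suffices to prove $c\ge\psi(u)$.

Let $v\in M$ satisfy $\sigma_s(v)=e^{2ius}v$, and normalize it so that $\eta=\Delta^{1/4}v\Omega$ is a unit vector. Then $\varphi(v^*v)=e^{-u}$ and $\varphi(vv^*)=e^u$. For $1<p<2$ put
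$$z=e^{-u/p}v-e^{u/p}v^*,\qquad y=e^{\eps z}e^{\eps z^*}.$$
We have $d^{1/2p}yd^{1/2p}=Ud^{1/p}U^*$ for the unitary $U=e^{\eps(v-v^*)}$, so $\|y\|_p=1$. Take $r=p'$ and $e^{-t}=(p-1)^{c/2}$ in \eqref{HC}. By duality, $(y,P_ty)\le1$. Expanding in $\eps$ gives
\begin{align*}
\varphi(y)&=1-4\eps^2\sinh(u/p)\sinh(u/p')+O(\eps^3),\\
y-\varphi(y)&=-2\eps\sinh(u/p)(v+v^*)+O(\eps^2).
\end{align*}
Therefore
$$(y,P_ty)=1+8\eps^2\sinh(u/p)\big(\sinh(u/p)\langle\eta,e^{-tN}\eta\rangle-\sinh(u/p')\big)+O(\eps^3).$$
The vectors $\eta$ obtained in this way are dense in the unit sphere of $\ker(\Delta-e^{2u})$, so we may let $\eta$ converge to a vector of $\HH$. We obtain
$$(p-1)^{c/2}\le\frac{\sinh(u/p')}{\sinh(u/p)} .$$
With $1/p=(1+\theta)/2$, the two sides are $1-c\theta+O(\theta^2)$ and $1-\psi(u)\theta+O(\theta^2)$. Letting $\theta\downarrow0$ gives $c\ge\psi(u)$.
\end{proof}

\section{Groups Acting on CAT(0) Cube Complexes}
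The $1$-skeleta of CAT(0) cube complexes are exactly the median graphs. We use the following standard properties \cite{Sag95,Che00}.
\begin{enumerate}[(1)]
\item Distinct edges at a vertex are dual to distinct hyperplanes. They span a square if and only if these hyperplanes cross, and the square is then unique. Every $4$-cycle bounds a square.
\item The distance between two vertices is the number of hyperplanes separating them. A path is a geodesic if and only if it crosses no hyperplane twice.
\item Two hyperplanes cross if and only if all four intersections of their half-spaces are nonempty.
\item The carrier of a hyperplane is convex, and every other hyperplane dual to an edge of the carrier crosses it.
\end{enumerate}

Let $G$ be a countable group with a symmetric generating set $S\not\ni1$ whose Cayley graph is median. Put $\HH=\ell^2(S)$, let $J_H$ be the conjugation with $J_He_s=e_{s^{-1}}$, and let $H$ be its space of fixed vectors. Then $\Delta_H=1$. Define
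$$T(e_s\otimes e_t)=\begin{cases}-e_s\otimes e_t&\text{if }st=1,\\ e_u\otimes e_v&\text{if $st=uv\ne1$ with $u,v\in S$ and $u\ne s$},\\0&\text{otherwise.}\end{cases}$$
By (1), this is a well-defined self-adjoint contraction.

\begin{prop}\label{group}
The operator $T$ is a twist for $H$. There is a unitary $\FF_T(\HH)\to\ell^2(G)$ which carries $\Omega$ to $\delta_1$, $X_T(e_s)$ to $\lambda_s$, $\LL_T(H)$ onto $L(G)$, and $N$ to multiplication by the word length.
\end{prop}
\begin{proof}
A word in $S$ describes a path starting at $1$, and by (1) the path is determined by its sequence of hyperplanes. In these terms $T_k$ exchanges the entries $k$ and $k+1$ of the sequence. It multiplies by $1$ if they cross, by $-1$ if they are equal, and by $0$ otherwise. Thus $T_1T_2T_1$ and $T_2T_1T_2$ both reverse a sequence of length three and multiply it by the same three factors. So $T$ is braided.

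The coefficient $\langle e_u\otimes e_v,T(e_s\otimes e_t)\rangle$ is $1$ if the word $(s,t,v^{-1},u^{-1})$ runs around a square. It is $-1$ if this word equals $(s,s^{-1},s,s^{-1})$, and $0$ otherwise. This description is invariant under cyclic rotation of the word. So the coefficient equals $\langle e_v\otimes e_{t^{-1}},T(e_{u^{-1}}\otimes e_s)\rangle$, which is crossing symmetry.

Suppose that a word is not geodesic. Choose two occurrences of the same hyperplane which are as close together as possible. The subpath between them is geodesic, so by (4) all its hyperplanes cross the repeated one. Exchanging crossing neighbours, we reach a word which contains $(s,s^{-1})$. By \eqref{ker}, the exchanges do not change the class in $\FF_T(\HH)$, and the final word has class zero.

For a geodesic word, the nonzero terms of $\sum_\pi T_\pi$ are the rearrangements of its hyperplanes which invert only crossing pairs. By (2) and (3), these are exactly the geodesics with the same endpoint, each with coefficient $1$. Hence we obtain a unitary by sending $[e_{s_1}\otimes\dots\otimes e_{s_n}]$ to $\delta_{s_1\cdots s_n}$ if the word is geodesic, and to $0$ otherwise.

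Under this unitary, $a_T^*(e_s)$ sends $\delta_g$ to $\delta_{sg}$ if $|sg|>|g|$, and to $0$ otherwise. Likewise $a_T(e_{s^{-1}})$ sends $\delta_g$ to $\delta_{sg}$ if $|sg|<|g|$, and to $0$ otherwise. The graph is bipartite, so $X_T(e_s)=\lambda_s$. A general field is a limit of finite linear combinations of these operators on the common core of finite particle vectors. Thus $\LL_T(H)$ corresponds to $L(G)$.
\end{proof}

\begin{proof}[Proof of Corollary C]
We may assume $G\neq1$. If $G$ is transitive on the vertices, then the $1$-skeleton $Y$ is a Cayley graph of $G$, and we apply Proposition \ref{group} and Theorem A.

In general, choose representatives $(o_i)_{i\in I}$ of the vertex orbits, with $o_0=o$. Let $G'$ be the free product of $G$ with the free group on letters $x_i$, $i\ne0$, and put $x_0=1$. As the action is free, $go_i\mapsto gx_i$ identifies the vertices of $Y$ with a subset of $G'$. Let $S$ consist of the elements $u^{-1}v$, where $u,v$ are adjacent in $Y$.

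The Cayley graph of $(G',S)$ is the union of the copies $g'Y$, $g'\in G'/G$. The incidence graph between these copies and the vertices is the Bass-Serre tree of the graph of groups with two vertex groups $G$ and $1$, joined by trivial edges indexed by $I$. So the copies are glued along single vertices in the pattern of a tree. It follows that the Cayley graph is median and contains $Y$ isometrically. The transitive case applies to $G'$, and we restrict the estimate to $L(G)\subset L(G')$.

If $|g|=1$, optimality follows by expanding the norms of $1+\eps(\lambda_g+\lambda_g^*)$, as in the proof of Theorem A.
\end{proof}

\begin{rmk}
If $S$ is finite, the twists $qT$ with $0\le q<1$ satisfy the hypotheses of \cite{Yan23}. Their moments are polynomials in $q$, and they converge to those of $(\lambda_s)_{s\in S}$ as $q\to1$. Thus Connes embeddability of all the tracial factors studied in \cite{Yan23} would already imply that every such group is hyperlinear.
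\end{rmk}

\end{document}
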